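\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\intU}{\mathbf{U}}
\newcommand{\intA}{\mathbf{A}}
\newcommand{\Fr}{\mathbf{Fr}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\fz}{\mathrm{fz}}
\newcommand{\dt}{\mathrm{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Quantum Frobenius splittings via Feigin homomorphisms]
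{Quantum Frobenius splittings and cluster monomials via Feigin homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Song's theorem that the duals of Lusztig's quantum
Frobenius morphism and of its splitting multiply and divide the exponents of
quantum cluster monomials by the order of the root of unity. The proof covers
all symmetrizable Kac--Moody types. It replaces the use of canonical bases, PBW
bases and the Laurent phenomenon by a comparison of leading terms of
polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{g}$ be a symmetrizable Kac--Moody algebra with positive part
$\fn$ and symmetrizing integers $\dt_i$ $(i\in I)$. Fix a positive odd integer
$l$ prime to every $\dt_i$, and a root of unity $\ve\in\CC$ of order $l$. The
divided power form of $U_q(\fn)$ has specialisations $\intU_\ve(\fn)$ and
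$\intU_1(\fn)$ over $\Z[\ve]$, and these are related by Lusztig's quantum
Frobenius morphism $\Fr$ and its splitting $\Fr'$ \cite{Lu,Mc}. On graded duals
they induce maps
\[
F=\Fr^*:\intA_1(\fn)\longrightarrow\intA_\ve(\fn),\qquad
S=(\Fr')^*:\intA_\ve(\fn)\longrightarrow\intA_1(\fn).
\]
The map $S$ underlies Littelmann's construction of standard monomials
\cite{Li} and the Kumar--Littelmann approach to Frobenius splittings of flag
varieties \cite{KL}.

For each Weyl group element $w$, the generic graded dual
$\intA_{q^{1/2}}(\fn)$ contains a quantum cluster algebra
$\intA_{q^{1/2}}(\fn(w))$ \cite{GLS,KKKO,GY}. Write ${}_\ve f$ and ${}_1f$ for
the specialisations of an element $f$ at $q^{1/2}=\ve^{(l+1)/2}$ and at
$q^{1/2}=1$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{Song \cite[Theorem 1]{So}}]\label{thm:main}
Suppose that $w$ has length $r$. For every cluster $\bx$ of
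$\intA_{q^{1/2}}(\fn(w))$ and every $\ba\in\N^r$,
\[
F({}_1\bx^{\ba})={}_\ve\bx^{l\ba},\qquad
S({}_\ve\bx^{\ba})=
\begin{cases}
{}_1\bx^{\ba/l}&\text{if }\ba\in l\N^r,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The only proof of the full statement that we know of is the one in \cite{So}.
It treats the initial cluster using the description of quantum minors by
canonical bases and the product formula for these minors. It obtains
cancellation properties from dual PBW bases, the Levendorskii--Soibelman
formula and Kimura's tensor decomposition \cite{Ki}. Together with the Laurent
phenomenon, these show that $F$ and $S$ respect the subalgebras attached to
$w$. Both identities are then carried through mutations.

We use none of the results just listed. The proof has three steps.
\begin{enumerate}
\item Feigin homomorphisms turn $F$ and $S$ into the maps
$z^{\bn}\mapsto z^{l\bn}$ and $z^{\bn}\mapsto z^{\bn/l}$ on twisted polynomial
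rings. All the formal properties that we need, including cancellation, can be
read off from monomials.
\item The nonlinear map $h\mapsto S(h^l)$ preserves weights and leading
exponents, and it sends only $0$ to $0$. It therefore converts an identity at
$q=\ve$ into an identity at $q=1$. For a quantum minor, the latter holds because
extremal weights of a simple $\mathfrak{g}$-module have multiplicity one.
\item Only the formula for $F$ is carried through mutations. The formula for
$S$ follows from it in each cluster separately.
\end{enumerate}
We take as given the results needed to state Theorem \ref{thm:main}: the
freeness of the integral form, the existence of $\Fr$ and $\Fr'$, and the
cluster structure. Beyond these we use only the $q$-binomial theorem and
textbook facts on integrable highest weight modules.

Several ingredients come from earlier work. Feigin homomorphisms, and their
values on extremal minors, are studied in \cite{Be,BR}. Parts (b) and (c) of
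Proposition \ref{prop:formal} are \cite[Proposition 7 and Lemma 9]{So}, proved
here differently; for (b) see also \cite{KL,CL}. A finite type version of
Proposition \ref{prop:minor}, at roots of unity of even order, is
\cite[Proposition 3]{CL}, where it is deduced from the Frobenius morphism of
the whole quantum group. The idea of applying $S$ to $l$-fold products goes
back to Littelmann \cite{Li}. Our computation for a mutation is the one in
\cite{So} and \cite[Proposition 4.4]{NTY}; compare \cite[\S3.4]{FG}. The two
vanishing arguments at the end of the proof are adapted from those that Song
applies to the initial cluster \cite[Proposition 10]{So}. Our contribution is
the use of (1) and (2) in place of the structure theory, and the shortcut (3).

The paper is arranged as follows. Notation and the quoted results are collected
in \S\S\ref{sec:qca}--\ref{sec:fr}. Steps (1), (2) and (3) occupy
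\S\ref{sec:feigin}, \S\ref{sec:minor} and \S\ref{sec:proof}, respectively.

\section{Quantum Frobenius splittings}

\subsection{Quantum cluster algebras}\label{sec:qca}

Our reference for this subsection is \cite{BZ}. Let $J=J_\ex\sqcup J_\fz$ be a
finite set, and let $(\be_t)_{t\in J}$ be the standard basis of $\Z^J$. A
\emph{quantum seed} has a \emph{cluster} $\bx=(x_t)_{t\in J}$, a skew-symmetric
integral form $\Lambda$ on $\Z^J$, and an exchange matrix with columns
$\bb_k\in\Z^J$ $(k\in J_\ex)$. The \emph{cluster variables} $x_t$ generate a
quantum torus inside a skew field, with normalised monomials
\begin{equation}\label{eq:torus}
\bx^{\ba}=q^{\frac12\sum_{s>t}a_sa_t\Lambda(\be_s,\be_t)}\prod_{t\in J}x_t^{a_t},
\qquad
\bx^{\ba}\bx^{\bb}=q^{\Lambda(\ba,\bb)/2}\,\bx^{\ba+\bb}.
\end{equation}
The product is taken in increasing order for a total order on $J$. The
$\bx^{\ba}$ with $\ba\in\N^J$ are the \emph{cluster monomials}. The data are
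required to be \emph{compatible}: there are positive integers $d_k$ with
\begin{equation}\label{eq:comp}
\Lambda(\bb_k,\ba)=d_ka_k\qquad(k\in J_\ex,\ \ba\in\Z^J).
\end{equation}
Taking $\ba=\bb_k$ shows that the $k$-th entry of $\bb_k$ is zero.

Write $\bb_k=\bb^+-\bb^-$, where $\bb^\pm\in\N^J$ have disjoint supports.
\emph{Mutation} at $k\in J_\ex$ gives a new quantum seed, in which $x_k$ is
replaced by
\begin{equation}\label{eq:mut}
x_k'=\bx^{\bb^+-\be_k}+\bx^{\bb^--\be_k}.
\end{equation}
The other variables are unchanged, and so are all the integers $d_j$
\cite[Proposition 3.4]{BZ}. The \emph{quantum cluster algebra} is generated
over $\Z[q^{\pm1/2}]$ by the variables of all seeds reached by iterated
mutation.

\subsection{Quantum groups}

We use the conventions of \cite[\S2.2]{So}; see \cite{Lu} for background.
Denote the simple roots, simple coroots and fundamental weights by $\alpha_i$,
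$h_i$ and $\varpi_i$, and the Weyl group by $W$. The invariant form satisfies
$(\alpha_i,\alpha_j)=\dt_i\langle h_i,\alpha_j\rangle$. Let $e_i^{(n)}$ and
$f_i^{(n)}$ be the divided powers of the Chevalley generators of
$U_q(\mathfrak{g})$.

The $e_i^{(n)}$ generate a $\Z[q^{\pm1/2}]$-algebra $\intU_{q^{1/2}}(\fn)$. It
is graded by $\wt e_i=\alpha_i$, and its weight spaces are free of finite rank.
Its tensor square is an algebra under
\[
(u\otimes v)(u'\otimes v')=q^{-(\wt v,\,\wt u')}\,uu'\otimes vv',
\]
and the coproduct is the algebra homomorphism given by
\begin{equation}\label{eq:cop}
\Delta(e_i^{(n)})=\sum_{a+b=n}q^{-\dt_iab}\,e_i^{(a)}\otimes e_i^{(b)}.
\end{equation}
The graded dual $\intA_{q^{1/2}}(\fn)$ is a graded algebra with product
$fg=(f\otimes g)\circ\Delta$.

\subsection{Quantum cluster algebra structures}\label{sec:qcs}

For a dominant weight $\lambda$, let $V(\lambda)$ be the simple
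$U_q(\mathfrak{g})$-module with highest weight vector $v_\lambda$. It has a
symmetric bilinear form with $(v_\lambda,v_\lambda)=1$ for which $e_i$ and
$f_i$ are adjoint and distinct weight spaces are orthogonal.

Fix a reduced expression $\uw=(i_r,\dots,i_1)$ of $w$, and put
$J=\{1,\dots,r\}$. Given $t\in J$, set $\lambda=\varpi_{i_t}$ and define
$\bc=\bc(t)\in\N^r$ by
\[
c_k=\langle h_{i_k},s_{i_{k+1}}\cdots s_{i_t}\lambda\rangle\quad(k\le t),
\qquad c_k=0\quad(k>t).
\]
The \emph{unipotent quantum minor} $D_t\in\intA_{q^{1/2}}(\fn)$ is the linear
form
\[
D_t(u)=\big(u\,f_{i_1}^{(c_1)}\cdots f_{i_t}^{(c_t)}v_\lambda,\ v_\lambda\big).
\]
Its weight is $\sum_kc_k\alpha_{i_k}=\lambda-s_{i_1}\cdots s_{i_t}\lambda$,
which is nonzero because $c_t=1$.

The cluster structure meant in Theorem \ref{thm:main} is the following one. We
state it in the normalisation of \cite[\S2.5]{So}.

\begin{theorem}[{\cite[Proposition 7.2 and Theorem 7.3]{GY}}]
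The subalgebra $\intA_{q^{1/2}}(\fn(w))$ of $\intA_{q^{1/2}}(\fn)$ is the
quantum cluster algebra of a seed with cluster $(q^{\gamma_t}D_t)_{t\in J}$,
for certain $\gamma_t\in\frac12\Z$. In this seed
$J_\fz=\{t\mid i_s\ne i_t\text{ for all }s>t\}$, and $d_k=2\dt_{i_k}$ for
$k\in J_\ex$.
\end{theorem}

In particular, every $d_k$ is prime to $l$, and the letters $i_t$
$(t\in J_\fz)$ are distinct. We shall not need the exchange matrix itself.

\subsection{Quantum Frobenius morphisms and their splittings}\label{sec:fr}

By \cite[35.1.7 and 35.1.8]{Lu} and \cite{Mc} (see \cite[\S2.7]{So}), there are
algebra homomorphisms
\begin{align*}
\Fr&:\intU_\ve(\fn)\longrightarrow\intU_1(\fn),& e_i^{(n)}&\longmapsto e_i^{(n/l)},\\
\Fr'&:\intU_1(\fn)\longrightarrow\intU_\ve(\fn),& e_i^{(n)}&\longmapsto e_i^{(ln)}.
\end{align*}
Here and below, a divided power or monomial with a nonintegral exponent means
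zero. By definition $F(f)=f\circ\Fr$ and $S(g)=g\circ\Fr'$. Thus $F$ multiplies
weights by $l$, and $S$ divides them by $l$.

All these algebras are free over $\Z[\ve]$, so Theorem \ref{thm:main} may be
checked after extending scalars to $\CC$. For $\xi\in\{1,\ve\}$ we write
$U_\xi$ and $A_\xi$ for the complexifications of $\intU_\xi(\fn)$ and
$\intA_\xi(\fn)$. Note that $q^{l/2}$ becomes $1$ under both specialisations.

\subsection{Feigin homomorphisms}\label{sec:feigin}

In this subsection we reduce the basic properties of $F$ and $S$ to statements
about monomials. For any word $\bj=(j_m,\dots,j_1)$ in $I$ and any
$\bn\in\N^m$, put $e_\bj^{(\bn)}=e_{j_m}^{(n_m)}\cdots e_{j_1}^{(n_1)}$.
Multiplying the identities \eqref{eq:cop} gives
\begin{equation}\label{eq:copword}
\Delta(e_\bj^{(\bn)})=\sum_{\ba+\bb=\bn}q^{-\beta(\ba,\bb)}\,
e_\bj^{(\ba)}\otimes e_\bj^{(\bb)},
\end{equation}
where $\beta(\ba,\bb)=\sum_k\dt_{j_k}a_kb_k+
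\sum_{k<s}(\alpha_{j_k},\alpha_{j_s})a_kb_s$. All that matters is that $\beta$
is an integral bilinear form.

Let $P_{\bj,\xi}$ be the $\CC$-algebra with basis $z^{\bn}$ $(\bn\in\N^m)$ and
product $z^{\ba}z^{\bb}=\xi^{-\beta(\ba,\bb)}z^{\ba+\bb}$. Order exponents
lexicographically, comparing $n_1$ first. The leading term of a product is the
product of the leading terms, so $P_{\bj,\xi}$ is a domain. The \emph{Feigin
homomorphism} is
\[
\Psi_\bj:A_\xi\longrightarrow P_{\bj,\xi},\qquad
\Psi_\bj(f)=\sum_{\bn\in\N^m}f(e_\bj^{(\bn)})\,z^{\bn}.
\]
The sum is finite for weight reasons, and \eqref{eq:copword} says that
$\Psi_\bj$ is an algebra homomorphism.

\begin{lemma}\label{le:feigin}
\textup{(a)} Given finitely many nonzero elements of $A_\xi$, there is a word
$\bj$ such that $\Psi_\bj$ kills none of them.

\textup{(b)} The polynomial $\Psi_\bj(F(f))$ is the image of $\Psi_\bj(f)$
under the linear map $z^{\bn}\mapsto z^{l\bn}$. The polynomial
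$\Psi_\bj(S(g))$ is the image of $\Psi_\bj(g)$ under
$z^{\bn}\mapsto z^{\bn/l}$.
\end{lemma}

\begin{proof}
The products $e_\bj^{(\bn)}$ span $U_\xi$, so each nonzero element survives for
some word. It survives for any longer word containing that one, since exponents
may be zero. Concatenating words proves (a). Part (b) restates the equalities
$\Fr(e_\bj^{(\bn)})=e_\bj^{(\bn/l)}$ and $\Fr'(e_\bj^{(\bn)})=e_\bj^{(l\bn)}$.
\end{proof}

\begin{prop}\label{prop:formal}
\textup{(a)} The algebras $A_1$ and $A_\ve$ are domains.

\textup{(b)} The map $F$ is an algebra homomorphism, $S\circ F=\mathrm{id}$,
and $S(F(f)g)=fS(g)$ for $f\in A_1$, $g\in A_\ve$.

\textup{(c)} We have $S(gh)=S(hg)$ for $g,h\in A_\ve$.
\end{prop}

\begin{proof}
By Lemma \ref{le:feigin}, it is enough to check the corresponding statements in
the rings $P_{\bj,\xi}$. We have already seen (a). Part (b) follows from
$z^{l\ba}z^{\bb}=z^{l\ba+\bb}$. For (c), the map $z^{\bn}\mapsto z^{\bn/l}$
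kills both $z^{\ba}z^{\bb}$ and $z^{\bb}z^{\ba}$ unless
$\bb\equiv-\ba\pmod l$. In that case
$\beta(\ba,\bb)\equiv-\beta(\ba,\ba)\equiv\beta(\bb,\ba)\pmod l$, so the two
products are equal.
\end{proof}

For $f\in A_\xi$ and $i\in I$, set
\[
\deg_if=\sup\{n\in\N\mid f(e_i^{(n)}U_\xi)\ne0\},
\]
with $\deg_i0=-\infty$. This is the largest value of $n_m$ occurring in the
polynomials $\Psi_\bj(f)$, as $\bj$ runs over the words with leftmost letter
$j_m=i$. Hence
\begin{equation}\label{eq:deg}
\begin{gathered}
\deg_i(fg)\le\deg_if+\deg_ig,\\
\deg_iF(f)\le l\deg_if,\qquad \deg_iS(g)\le\tfrac1l\deg_ig.
\end{gathered}
\end{equation}

The next lemma is our means of passing from $q=\ve$ to $q=1$.

\begin{lemma}\label{le:power}
Let $h\in A_\ve$. If $\Psi_\bj(h)$ has leading term $\kappa z^{\bn}$, then
$\Psi_\bj(h^l)$ has leading term $\kappa^lz^{l\bn}$, and $\Psi_\bj(S(h^l))$ has
leading term $\kappa^lz^{\bn}$. In particular, $S(h^l)=0$ implies $h=0$.
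\end{lemma}

\begin{proof}
As $l$ is odd,
$(z^{\bn})^l=\ve^{-\beta(\bn,\bn)l(l-1)/2}z^{l\bn}=z^{l\bn}$. Now apply Lemma
\ref{le:feigin}.
\end{proof}

\subsection{Powers of unipotent quantum minors}\label{sec:minor}

In this subsection we compute $F$ on the initial cluster. We begin with two
standard facts about highest weight modules.

\begin{lemma}\label{le:classical}
Let $\mu$ be a dominant weight and $\sigma\in W$. The elements $g\in A_1$ of
weight $\mu-\sigma\mu$ with $\deg_ig\le\langle h_i,\mu\rangle$ for all $i$ form
a space of dimension at most one.
\end{lemma}

\begin{proof}
In $U_1$ we have $e_i^{(n)}=e_i^n/n!$, and the $e_i$ satisfy the Serre
relations. These relations define the complex enveloping algebra $U(\fn)$
\cite[Theorem 9.11]{Kac}, so $U(\fn)$ maps onto $U_1$. Thus the space in
question embeds in the dual of the weight $\mu-\sigma\mu$ part of
\[
U(\fn)\Big/\sum_ie_i^{\langle h_i,\mu\rangle+1}U(\fn).
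\]
The anti-isomorphism $e_i\mapsto f_i$ identifies this quotient with
$U(\fn_-)/\sum_iU(\fn_-)f_i^{\langle h_i,\mu\rangle+1}$, which is the simple
$\mathfrak{g}$-module of highest weight $\mu$ \cite[Corollary 10.4]{Kac}. The
part in question becomes the weight space for $\sigma\mu$. It has dimension
one, because weight multiplicities are $W$-invariant
\cite[Proposition 3.7]{Kac}.
\end{proof}

\begin{lemma}\label{le:lead}
Let $t\in J$ and $\xi\in\{1,\ve\}$. Then
$\deg_i({}_\xi D_t)\le\langle h_i,\varpi_{i_t}\rangle$ for all $i$, and
$\Psi_\uw({}_\xi D_t)$ has leading term $z^{\bc(t)}$.
\end{lemma}

\begin{proof}
Use the notation of \S\ref{sec:qcs}. We compute at generic $q$ and then
specialise. The first claim follows by adjunction, since $f_i^{(n)}v_\lambda=0$
for $n>\langle h_i,\lambda\rangle$.

Put $v_k=f_{i_k}^{(c_k)}\cdots f_{i_t}^{(c_t)}v_\lambda$ for $k\le t$, and
$v_k=v_\lambda$ for $k>t$. For $k\le t$, the vector $v_{k+1}$ has weight
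$\sigma\lambda$ with $\sigma=s_{i_{k+1}}\cdots s_{i_t}$. As $\uw$ is reduced,
$\sigma^{-1}\alpha_{i_k}$ is positive, so $\sigma\lambda+\alpha_{i_k}$ is not a
weight of $V(\lambda)$. Thus $v_{k+1}$ is a highest weight vector of weight
$c_k$ for the copy of $U_q(\mathfrak{sl}_2)$ attached to $i_k$. Consequently
\[
e_{i_k}^{(c_k)}v_k=v_{k+1},\qquad e_{i_k}^{(n)}v_k=0\quad(n>c_k).
\]
These equalities also hold for $k>t$. Applying them for $k=1,2,\dots,r$ gives
$e_\uw^{(\bc)}v_1=v_\lambda$, and $e_\uw^{(\bn)}v_1=0$ whenever $\bn>\bc$. This
is the second claim.
\end{proof}

\begin{prop}\label{prop:minor}
For every $t\in J$ we have $F({}_1D_t)={}_\ve D_t^l$.
\end{prop}

\begin{proof}
Put $\mu=l\varpi_{i_t}$, $\sigma=s_{i_1}\cdots s_{i_t}$, $\bc=\bc(t)$ and
\[
h={}_\ve D_t^l-F({}_1D_t).
\]
By Lemma \ref{le:lead} and \eqref{eq:deg}, each of the three elements $h$,
$S(h^l)$ and ${}_1D_t^l$ has weight $\mu-\sigma\mu$ and satisfies
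$\deg_i\le\langle h_i,\mu\rangle$ for all $i$. The last one is nonzero, since
$\Psi_\uw({}_1D_t^l)$ has leading term $z^{l\bc}$. Lemma \ref{le:classical}
therefore gives
\[
S(h^l)=\kappa\cdot{}_1D_t^l\qquad\text{for some }\kappa\in\CC.
\]
Both $\Psi_\uw({}_\ve D_t^l)$ and $\Psi_\uw(F({}_1D_t))$ have leading term
$z^{l\bc}$, by Lemmas \ref{le:lead}, \ref{le:power} and \ref{le:feigin}(b). So
$\Psi_\uw(h)$ involves only exponents smaller than $l\bc$. By Lemma
\ref{le:power}, the same is true of $\Psi_\uw(S(h^l))$. Hence $\kappa=0$, and
Lemma \ref{le:power} gives $h=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of the formula for $F$]
We show, by induction on the number of mutations, that every cluster variable
$x$ has the following two properties.
\begin{enumerate}
\item[(i)] $\Psi_\uw({}_1x)$ has a positive real leading coefficient; in
particular ${}_1x\ne0$.
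\item[(ii)] $F({}_1x)={}_\ve x^l$.
\end{enumerate}
If (ii) holds for all variables of a cluster $\bx$, then
$F({}_1\bx^{\ba})={}_\ve\bx^{l\ba}$ for all $\ba\in\N^r$. Indeed $F$ is
multiplicative, and the normalising factor of $\bx^{l\ba}$ in \eqref{eq:torus}
is a power of $q^{l/2}$.

\underline{Base case.} For $x=q^{\gamma_t}D_t$, use Lemma \ref{le:lead} and
Proposition \ref{prop:minor}.

\underline{Induction step.} Assume (i) and (ii) for a cluster $\bx$, and let
$x_k'$ be as in \eqref{eq:mut}. At $q=1$ we have
\begin{equation}\label{eq:exch}
{}_1x_k\cdot{}_1x_k'={}_1\bx^{\bb^+}+{}_1\bx^{\bb^-}.
\end{equation}
Positive leading coefficients cannot cancel, so applying $\Psi_\uw$ gives (i)
for $x_k'$.

Write $x_k'=X+Y$, with $X=\bx^{\bb^+-\be_k}$ and $Y=\bx^{\bb^--\be_k}$. By
\eqref{eq:comp},
\[
\Lambda(\bb^+-\be_k,\bb^--\be_k)=\Lambda(\bb_k,\bb^--\be_k)=-d_k,
\]
so $YX=q^{d_k}XY$. The $q$-binomial theorem gives
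\[
x_k^l(x_k')^l=\sum_{s=0}^l\binom{l}{s}_{q^{d_k}}x_k^lX^sY^{l-s}.
\]
By \eqref{eq:torus}, $x_k^lX^sY^{l-s}$ is the cluster monomial
$\bx^{s\bb^++(l-s)\bb^-}$ times a power of $q^{1/2}$, and for $s=0,l$ this
factor is a power of $q^{l/2}$. The Gaussian coefficients with $0<s<l$ vanish
at $q=\ve$, because $\ve^{d_k}$ has order $l$. Specialising, and then using the
induction hypothesis and \eqref{eq:exch}, we obtain
\[
{}_\ve x_k^l\cdot({}_\ve x_k')^l={}_\ve\bx^{l\bb^+}+{}_\ve\bx^{l\bb^-}
=F({}_1x_k)\,F({}_1x_k').
\]
The element ${}_\ve x_k^l=F({}_1x_k)$ is nonzero, by (i) and the injectivity of
$F$. Cancelling it in the domain $A_\ve$ gives (ii) for $x_k'$.
\end{proof}

\begin{proof}[Proof of the formula for $S$]
Let $\bx$ be any cluster. For $\ba,\ba'\in\N^r$, the formula for $F$ and
Proposition \ref{prop:formal}(b) give
\[
S({}_\ve\bx^{l\ba'+\ba})=S\big(F({}_1\bx^{\ba'})\,{}_\ve\bx^{\ba}\big)
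={}_1\bx^{\ba'}\,S({}_\ve\bx^{\ba}).
\]
Since $S(1)=1$, it remains to show that $S$ kills $g={}_\ve\bx^{\ba}$ when
$\ba\ne0$ and $0\le a_t<l$ for all $t$.

\underline{Case I.} Suppose that $a_k\ne0$ for some $k\in J_\ex$. Choose
$\bb\in\N^r$ with $\bb\equiv\bb_k\pmod l$, and put $y={}_\ve\bx^{\bb}$. By
\eqref{eq:torus} and \eqref{eq:comp}, $yg=\zeta gy$ with
$\zeta=\ve^{d_ka_k}\ne1$. Proposition \ref{prop:formal}(c) gives
\[
S(y^lg)=\zeta S(y^{l-1}gy)=\zeta S(y^lg),
\]
so $S(y^lg)=0$. As $y^l=F({}_1\bx^{\bb})$, this says that
${}_1\bx^{\bb}\,S(g)=0$. Hence $S(g)=0$, by (i) and Proposition
\ref{prop:formal}(a).

\underline{Case II.} Suppose that $\ba$ is supported on $J_\fz$. Frozen
variables are the same in all clusters, so $g$ is a scalar multiple of
$\prod_{t\in J_\fz}{}_\ve D_t^{a_t}$. The letters $i_t$ $(t\in J_\fz)$ are
distinct, so Lemma \ref{le:lead} and \eqref{eq:deg} give $\deg_ig<l$, and hence
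$\deg_iS(g)<1$, for every $i$. Thus $S(g)$ vanishes on $\sum_ie_iU_1$. Also
$S(g)(1)=g(1)=0$, because $g$ has nonzero weight. Since
$U_1=\CC1+\sum_ie_iU_1$, we conclude that $S(g)=0$. This proves Theorem
\ref{thm:main}.
\end{proof}

\begin{thebibliography}{KKKO}

\bibitem[Be]{Be} A.~Berenstein, \emph{Group-like elements in quantum groups,
and Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem[BR]{BR} A.~Berenstein and D.~Rupel, \emph{Quantum cluster characters
of Hall algebras}, arXiv:1308.2992.

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Quantum cluster
algebras}, Adv. Math. \textbf{195} (2005).

\bibitem[CL]{CL} P.~Caldero and P.~Littelmann, \emph{Adapted algebras and
standard monomials}, arXiv:math/0201026.

\bibitem[FG]{FG} V.~V.~Fock and A.~B.~Goncharov, \emph{Cluster ensembles,
quantization and the dilogarithm}, arXiv:math/0311245.

\bibitem[GLS]{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, \emph{Cluster
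structures on quantum coordinate rings}, Selecta Math. \textbf{19} (2013).

\bibitem[GY]{GY} K.~R.~Goodearl and M.~T.~Yakimov, \emph{Integral quantum
cluster structures}, Duke Math. J. \textbf{170} (2021); arXiv:2003.04434.

\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third
edition, Cambridge University Press, 1990.

\bibitem[KKKO]{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh,
\emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc.
\textbf{31} (2018).

\bibitem[Ki]{Ki} Y.~Kimura, \emph{Remarks on quantum unipotent subgroups and
the dual canonical basis}, Pacific J. Math. \textbf{286} (2017).

\bibitem[KL]{KL} S.~Kumar and P.~Littelmann, \emph{Algebraization of Frobenius
splitting via quantum groups}, Ann. of Math. \textbf{155} (2002);
arXiv:math/0005246.

\bibitem[Li]{Li} P.~Littelmann, \emph{Contracting modules and standard monomial
theory for symmetrizable Kac--Moody algebras}, J. Amer. Math. Soc. \textbf{11}
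(1998).

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[Mc]{Mc} K.~McGerty, \emph{Hall algebras and quantum Frobenius}, Duke
Math. J. \textbf{154} (2010).

\bibitem[NTY]{NTY} B.~Nguyen, K.~Trampel and M.~Yakimov, \emph{Root of unity
quantum cluster algebras and discriminants}, arXiv:2012.02314.

\bibitem[So]{So} J.~Song, \emph{Quantum Frobenius splittings and cluster
structures}, arXiv:2305.12110.

\end{thebibliography}

\end{document}
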